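\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,array,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Lo}{\mathrm{Li}^{\mathrm{odd}}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Mahler measures in arbitrarily many variables]{The Mahler measure of product families with arbitrarily many variables: a closed formula and a classification}
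\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the Mahler measure of $y+c\prod_{j=1}^n(z_j+\omega_j)/(z_j+1)$ for all $n$, all $c>0$ and all $\omega_j$ on the unit circle. For $c=1$ and roots of unity of any order it yields Dirichlet $L$-values with explicit coefficients, extending a theorem of Nair on cube roots of unity. We then determine how far such formulae reach. For each $n\ge2$ we find all rational functions $f$ for which the Mahler measure of $y+cf(z_1)\cdots f(z_n)$, as a function of $c$, can be expressed by polylogarithms, or even by quadratures. We also decide which products of arbitrary M\"obius transformations admit a formula by quadratures.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be the unit circle, and let $\E$ denote the average over a torus $\T^n$ for the Haar probability measure. The (logarithmic) Mahler measure of a non-zero $P\in\C(x_1,\dots,x_n)$ is
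\[
\m(P):=\E\log|P(x_1,\dots,x_n)|.
\]
This quantity goes back to Lehmer \cite{Le} in one variable and to Mahler \cite{Mah} in several. Its connection with $L$-functions began with Smyth's identities \cite{B1,S1}
\[
\m(1+x+y)=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2),\qquad \m(1+x+y+z)=\frac7{2\pi^2}\zeta(3),
\]
where $\chi_D$ is the quadratic character of discriminant $D$. Deninger \cite{Den} later interpreted identities of this kind through regulators.

Exact evaluations in an unbounded number of variables are scarce. The basic example is due to Lal\'in \cite{nvar} (see also \cite{LL,LNR}). She wrote the measure of $y+\prod_{j=1}^n\frac{1-z_j}{1+z_j}$ in terms of values of $\zeta(s)$ or $L(\chi_{-4},s)$, with elementary symmetric polynomials as coefficients. Nair found a companion family of conductor $3$. Put
\begin{gather*}
Q_n=y+\prod_{j=1}^n\frac{z_j+e^{2\pi i/3}}{z_j+1},\\
\mathcal C(h)=(2h)!\,(1-3^{-2h-1})(1-2^{-2h-1})\zeta(2h+1),\\
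\mathcal D(h)=(2h+1)!\,(1+2^{-2h-2})L(\chi_{-3},2h+2).
\end{gather*}
After a rescaling of the coefficients, his result reads as follows.

\begin{thm*}[\cite{Nair}]
There are numbers $\kappa_{n,h}\in\Q(\sqrt3)$, given by a system of recursions, such that
\begin{equation}\label{eq:nair}
\m(Q_n)=\sum_{1\le h\le n/2}\frac{\kappa_{n,2h}}{\pi^{2h}}\,\mathcal C(h)+\sum_{0\le h<n/2}\frac{\kappa_{n,2h+1}}{\pi^{2h+1}}\,\mathcal D(h).
\end{equation}
\end{thm*}

Nair asks whether other roots of unity lead to $L$-values of higher conductor, and whether the coefficients have a closed form like Lal\'in's. The closest later work is that of Guo and Tao on Chinburg's conjecture. In \cite{GT1} they evaluate $\m\big(a+\prod_j\frac{1-z_j}{1+z_j}\big)$ by polylogarithms, for a constant $a$. In \cite{GT2} they use Mellin transforms to combine one factor involving an arbitrary root of unity with factors built from $1\pm z_j$. Tang and Zhang \cite{TZ} apply Fourier transforms to the areal analogue of Lal\'in's family. To our knowledge, products of arbitrarily many factors with arbitrary roots of unity have not been evaluated.

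In this article we answer both questions, and we then determine all families of this shape that admit such a formula. Let $\sigma_\ell$ be the $\ell^{\text{th}}$ elementary symmetric polynomial, with $\sigma_0=1$, and set
\[
e_{n,h}(T)=\frac{\sigma_{n-h}(1-T,\,2-T,\,\dots,\,n-1-T)}{(n-1)!}\qquad(1\le h\le n),
\]
\[
\Lo_m(x)=\frac{\Li_m(x)-\Li_m(-x)}2=\sum_{k\ge1,\text{ odd}}\frac{x^k}{k^m}\qquad(|x|\le1,\ m\ge2).
\]

\begin{thm}\label{thm:formula}
Let $n\ge1$ and $0<c\le1$, and let $\omega_j=e^{2\pi i\lambda_j}$ with $0\le\lambda_j<1$. For $J\subseteq\{1,\dots,n\}$ put
\[
T_J=\frac{\log c}{\pi i}+\sum_{j\in J}\lambda_j+\sum_{j\notin J}(1-\lambda_j).
\]
Then
\begin{equation}\label{eq:main}
\m\Bigg(y+c\prod_{j=1}^n\frac{z_j+\omega_j}{z_j+1}\Bigg)=\sum_{h=1}^n\frac{h!}{(\pi i)^h}\sum_J e_{n,h}(T_J)\,\Lo_{h+1}\big(e^{\pi iT_J}\big).
\end{equation}
For $c>1$, the measure equals $\log c$ plus its value at $1/c$.
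\end{thm}

\begin{cor}\label{cor:L}
Suppose that $c=1$ and that $\omega_j^N=1$ for all $j$. Put
\[
\kappa_h(k)=\sum_Je_{n,h}(T_J)\cos\Big(\pi kT_J-\frac{\pi h}2\Big).
\]
Then the Mahler measure in \eqref{eq:main} equals
\[
\sum_{h=1}^n\frac{h!}{\pi^h}\sum_{\substack{d\mid N\\ d\text{ odd}}}\ \sum_{\substack{\chi\bmod 2N/d\\ \chi(-1)=(-1)^h}}\Bigg(\sum_{a\bmod 2N/d}\frac{\ol{\chi(a)}\,\kappa_h(da)}{\varphi(2N/d)\,d^{h+1}}\Bigg)L(\chi,h+1),
\]
where $\chi$ runs over Dirichlet characters, primitive or not. In particular, \eqref{eq:nair} holds with
\begin{equation}\label{eq:kappa}
\kappa_{n,h}=\sum_{j=0}^n\binom nj\,e_{n,h}\Big(\frac{n+j}3\Big)\cos\Big(\frac{\pi(n+j)}3-\frac{\pi h}2\Big).
\end{equation}
\end{cor}

Table \ref{table} lists some examples.

\begin{table}[ht]
\caption{The Mahler measure \eqref{eq:main} for $c=1$}\label{table}
\renewcommand{\arraystretch}{1.9}
$\begin{array}{|c|l|}
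\hline
(\lambda_1,\dots,\lambda_n)&\text{Mahler measure}\\ \hline
(\frac14)&\frac{\sqrt2}{\pi}L(\chi_{-8},2)\\ \hline
(\frac14,\frac14)&\frac1\pi L(\chi_{-4},2)+\frac7{2\pi^2}\zeta(3)\\ \hline
(\frac12,\frac13)&\frac4{9\pi}L(\chi_{-4},2)+\frac{4\sqrt3}{\pi^2}L(\chi_{12},3)\\ \hline
(\frac14,\frac14,\frac14)&\frac{7\sqrt2}{16\pi}L(\chi_{-8},2)+\frac{3\sqrt2}{\pi^2}L(\chi_8,3)+\frac{6\sqrt2}{\pi^3}L(\chi_{-8},4)\\ \hline
\end{array}$
\end{table}

One would like to remove the hypothesis $|\omega_j|=1$ and, more generally, to evaluate
\[
\Phi(c)=\m\big(y+cf_1(z_1)\cdots f_n(z_n)\big)\qquad(c>0)
\]
for arbitrary non-zero $f_j\in\C(z)$. We allow a very wide class of answers. Call $\Phi$ \emph{piecewise Liouvillian} if, near every point of a dense open subset of $(0,\infty)$, it is obtained from rational functions by algebraic operations, integration and exponentiation. Every formula in terms of multiple polylogarithms of algebraic functions of $c$ is of this kind (see Section \ref{sec:liouville}). For a repeated factor, as in the families of Lal\'in and Nair, Theorem \ref{thm:formula} turns out to cover every case in which such a formula exists.

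\begin{thm}\label{thm:class}
Let $n\ge2$, let $f\in\C(z)$ be non-zero, and take $f_1=\dots=f_n=f$. Then $\Phi$ is piecewise Liouvillian if and only if
\begin{equation}\label{eq:special}
|f(z)|=C\left|\frac{B(z)+\omega}{B(z)+1}\right|^r\qquad\text{on }\T
\end{equation}
for some $C>0$, some $\omega\in\T$, an integer $r\ge1$, and a finite Blaschke product $B$ with $B(0)=0$. In that case $\Phi$ is given by Theorem \ref{thm:formula}, since
\begin{equation}\label{eq:reduce}
\Phi(c)=r\cdot\m\Bigg(y+(cC^n)^{1/r}\prod_{j=1}^n\frac{z_j+\omega}{z_j+1}\Bigg).
\end{equation}
\end{thm}

The substitutions $z\mapsto B(z)$ are the measure-preserving changes of variables studied by Lal\'in and Nair \cite{LN}. The condition $n\ge2$ is needed, because for $n=1$ the function $\Phi$ is always piecewise Liouvillian.

In degree one we can also treat unequal factors. For $\alpha,\beta\in\C\cup\{\infty\}$, let
\[
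\nu(\alpha,\beta)=\begin{cases}
1&\text{if }\alpha\notin\T,\\
0&\text{if }\alpha\in\T\text{ and }\beta\notin\{0,\infty\},\\
-1&\text{if }\alpha\in\T\text{ and }\beta\in\{0,\infty\}.
\end{cases}
\]

\begin{thm}\label{thm:mobius}
Let $f_1,\dots,f_n$ be M\"obius transformations, none of constant modulus on $\T$. Let $\alpha_j$ be the zero and $\beta_j$ the pole of $f_j$. Then $\Phi$ is piecewise Liouvillian if and only if
\[
\sum_{j=1}^n\nu(\alpha_j,\beta_j)\le1\qquad\text{and}\qquad\sum_{j=1}^n\nu(\beta_j,\alpha_j)\le1.
\]
In particular, for $\omega_1,\dots,\omega_n\in\C$, the left side of \eqref{eq:main} is piecewise Liouvillian in $c$ if and only if at most one $\omega_j$ lies off the unit circle.
\end{thm}

Section \ref{sec:liouville} recalls what we need about Liouvillian functions. In Section \ref{sec:integrals} we evaluate two Mellin integrals, which take the place of the variable-by-variable integration in \cite{nvar,Nair}. They lead to Theorem \ref{thm:formula} and Corollary \ref{cor:L} in Section \ref{sec:evaluate}. In Section \ref{sec:recurrences} we attach integers to the recurrence satisfied by the moments of $|f_1\cdots f_n|$. These integers are at most $1$ when $\Phi$ is piecewise Liouvillian, and they are multiplied by $n$ when a factor is repeated $n$ times. Theorems \ref{thm:class} and \ref{thm:mobius} are deduced in Section \ref{sec:classify}.

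\section{Polylogarithms and Liouvillian functions}\label{sec:liouville}

A meromorphic germ in a variable $t$ is \emph{Liouvillian} if it lies in the last field of a tower of fields of germs
\[
\C(t)=F_0\subseteq F_1\subseteq\dots\subseteq F_r,\qquad F_{i+1}=F_i(x_i),
\]
where for each $i$ either $x_i$ is algebraic over $F_i$, or $x_i'\in F_i$, or $x_i'/x_i\in F_i$. A function on $(0,\infty)$ is \emph{piecewise Liouvillian} if it is analytic, with Liouvillian germ, at every point of a dense open subset.

Liouvillian germs at a real point are stable under field operations, differentiation, integration, algebraic changes of variable, and complex conjugation on the real line. The differential of a multiple polylogarithm is a combination of multiple polylogarithms of lower weight, with rational $1$-forms as coefficients \cite[Section 2]{Gon}. By induction on the weight, multiple polylogarithms of algebraic functions are Liouvillian, and so are their real and imaginary parts.

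Write $\theta=t\frac{\mathrm d}{\mathrm dt}$. The following is a form of Kolchin's classical theorem. We include the short deduction from the differential Galois correspondence, for which see \cite[Chapters 1 and 2]{PS03}.

\begin{prop}\label{prop:kolchin}
Let $y$ be a Liouvillian germ such that the differential module $\C(t)[\theta]\,y$ has finite dimension over $\C(t)$. Then every simple subquotient of this module becomes a direct sum of one-dimensional modules over $\ol{\C(t)}$.
\end{prop}

\begin{proof}
After moving the base point slightly, we may assume that it is an ordinary point of the minimal equation of $y$. Let $E$ be the Picard--Vessiot field generated by the solution germs, and let $G$ be its Galois group. Choose a tower as above with $y\in F_r$, and put $G_i=\mathrm{Gal}(EF_i/F_i)\subseteq G$. The extension $EF_i\cap F_{i+1}$ of $F_i$ is either finite, or Picard--Vessiot with commutative group. Hence $G_{i+1}$ either has finite index in $G_i$, or is normal with commutative quotient.

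The last term $G'$ of the derived series of the identity component $G^0$ is connected and perfect. By induction it lies in every $G_i$, so it fixes $y$. Being normal in $G$, it fixes all conjugates of $y$, and these span the solution space by minimality. Thus $G'$ is trivial and $G^0$ is solvable. By the theorems of Clifford and Lie--Kolchin, an irreducible representation of $G$ restricts to a sum of characters of $G^0$. Since $G^0$ is the Galois group over $\ol{\C(t)}$, the result follows.
\end{proof}

\section{Some Mellin integrals}\label{sec:integrals}

In this section and the next, $q^T$ stands for $e^{\pi iTs}$.

\subsection{The moments of one factor}
The function $s\mapsto\E|f|^s$ is Akatsuka's zeta Mahler measure \cite{Aka}. The evaluation below is a classical moment of the Cauchy distribution. It is also used in \cite[Lemma 2.1]{GT2}.

\begin{prop}\label{prop:moment}
For $\omega=e^{2\pi i\lambda}$ with $0\le\lambda<1$, and for $|\re s|<1$,
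\[
\E\left|\frac{z+\omega}{z+1}\right|^s=\frac{q^\lambda+q^{1-\lambda}}{1+q}.
\]
\end{prop}

\begin{proof}
The case $\lambda=0$ is clear, so let $\lambda>0$. For $z=e^{i\vartheta}$ the modulus on the left is $|x|$, where $x=\cos\pi\lambda+\sin\pi\lambda\,\tan(\vartheta/2)$. The Haar measure becomes
\[
\frac{\sin\pi\lambda}{\pi}\cdot\frac{\dd x}{(x-e^{\pi i\lambda})(x-e^{-\pi i\lambda})}.
\]
Let $Z_+$ and $Z_-$ be the integrals of $|x|^s$ over $x>0$ and $x<0$. Integrate $x^s$, with $0\le\arg x\le\pi$, and close the contour in the upper half-plane. This gives $Z_++qZ_-=q^\lambda$. The substitution $x\mapsto-x$ replaces $\lambda$ by $1-\lambda$, so $Z_-+qZ_+=q^{1-\lambda}$. Now add the two equations.
\end{proof}

\subsection{The integral $I_{n,m}(T)$}
For integers $n\ge1$ and $m\ge0$, and for $T\in\C$ with $0\le\re T\le n$ and $\im T\ge0$, define
\[
I_{n,m}(T)=\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}\frac{q^T}{(1+q)^n}\,\frac{\dd s}{s^{m+2}}.
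\]

\begin{prop}\label{prop:I}
We have
\[
I_{n,m}(T)=\sum_{h=1}^n\frac{(h+m)!}{(m+1)!\,(\pi i)^h}\;e_{n,h}(T)\,\Lo_{h+m+1}\big(e^{\pi iT}\big).
\]
\end{prop}

\begin{proof}
For $\re s\ge0$ we have $|q^T|\le\max(1,|q|)^n$. Outside the discs of radius $1/4$ around the odd integers, $|1+q|$ is at least a positive constant times $\max(1,|q|)$. The integrand is therefore $O(|s|^{-2})$ in this part of the half-plane $\re s\ge1/2$. Moving the contour to the right, we find that $I_{n,m}(T)$ is minus the sum of the residues at the odd integers $k\ge1$.

Write $s=k+v/(\pi i)$, so that $1+q=1-e^v$. The substitution $x=e^v-1$ gives
\[
\Res_{v=0}\frac{e^{Tv}}{(1-e^v)^n}=(-1)^n\binom{T-1}{n-1}=-e_{n,1}(T).
\]
Applying $(-\mathrm d/\mathrm dT)^{h-1}$, we obtain
\[
\Res_{v=0}\frac{(-v)^{h-1}e^{Tv}}{(1-e^v)^n}=-(h-1)!\,e_{n,h}(T)
\]
for $1\le h\le n$, and zero for $h>n$. Moreover,
\[
\frac{\dd s}{s^{m+2}}=\sum_{h\ge1}\binom{h+m}{m+1}\frac{(-v)^{h-1}\dd v}{(\pi i)^h\,k^{h+m+1}}.
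\]
Hence minus the residue at $k$ is
\begin{equation}\label{eq:residue}
\sum_{h=1}^n\frac{(h+m)!}{(m+1)!\,(\pi i)^h}\;e_{n,h}(T)\,\frac{e^{\pi iTk}}{k^{h+m+1}}.
\end{equation}
Summing over $k$ finishes the proof.
\end{proof}

\section{Evaluating the Mahler measure}\label{sec:evaluate}

\subsection{The closed formula}
Jensen's formula in the variable $y$ gives
\begin{equation}\label{eq:jensen}
\Phi(c)=\E\log^+\big|cf_1(z_1)\cdots f_n(z_n)\big|,
\end{equation}
where $\log^+x=\max(0,\log x)$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
For $x>0$ we have
\[
\log^+x=\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}x^s\,\frac{\dd s}{s^2}.
\]
Insert this in \eqref{eq:jensen} with $f_j=(z+\omega_j)/(z+1)$. Fubini's theorem applies because each $\E|f_j|^{1/2}$ is finite. By Proposition \ref{prop:moment},
\begin{equation}\label{eq:perron}
\Phi(c)=\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}c^s\prod_{j=1}^n\frac{q^{\lambda_j}+q^{1-\lambda_j}}{1+q}\;\frac{\dd s}{s^2}.
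\end{equation}
For $c\le1$ we have $0\le\re T_J\le n$ and $\im T_J\ge0$, and expanding the product gives $\Phi(c)=\sum_JI_{n,0}(T_J)$. Proposition \ref{prop:I} now yields \eqref{eq:main}.

The moments in Proposition \ref{prop:moment} are even in $s$, so the distribution of $\log|f_1\cdots f_n|$ is symmetric about $0$. From $\log^+x=\log x+\log^+(1/x)$ we conclude that $\Phi(c)=\log c+\Phi(1/c)$.
\end{proof}

\begin{rem}
Euler's beta integral gives
\begin{equation}\label{eq:beta}
\E|1+x|^s=\frac{\Gamma(1+s)}{\Gamma(1+s/2)^2},\qquad\text{and so}\qquad\E\left|\frac{1+x}{1+x'}\right|^s=\frac2{\pi is}\cdot\frac{q-1}{q+1}.
\end{equation}
Inserting $m$ such factors in \eqref{eq:perron}, we obtain for $0<c\le1$
\[
\m\Bigg(y+c\prod_{j=1}^n\frac{z_j+\omega_j}{z_j+1}\prod_{l=1}^m\frac{1+x_l}{1+x_l'}\Bigg)=\Big(\frac2{\pi i}\Big)^m\sum_J\sum_{l=0}^m(-1)^{m-l}\binom ml I_{n+m,m}(T_J+l).
\]
The case $m=1$ evaluates the family built on $1+x+\gamma(1+y)z$ that is proposed in the conclusion of \cite{Nair}.
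\end{rem}

\subsection{Passing to $L$-functions}

\begin{proof}[Proof of Corollary \ref{cor:L}]
Now $T_J\in\frac1N\Z$. Taking real parts in \eqref{eq:main} gives
\begin{equation}\label{eq:periodic}
\Phi(1)=\sum_{h=1}^n\frac{h!}{\pi^h}\sum_{k\ge1,\text{ odd}}\frac{\kappa_h(k)}{k^{h+1}}.
\end{equation}
The function $\kappa_h$ has period $2N$, and $\kappa_h(-k)=(-1)^h\kappa_h(k)$. The odd positive integers are uniquely the products $da$, where $d$ is an odd divisor of $N$ and $a\ge1$ is prime to $2N/d$. Expand $a\mapsto\kappa_h(da)$ in characters of $(\Z/(2N/d)\Z)^\times$. Only characters of parity $(-1)^h$ occur, and the first assertion follows.

If all $\lambda_j=1/3$, then $T_J=(n+j)/3$ for exactly $\binom nj$ subsets $J$. So $\kappa_h(1)$ is the number in \eqref{eq:kappa}. In this case the integrand in \eqref{eq:perron} is $s^{-2}(2\cos(\pi s/3)-1)^{-n}$, which has no pole at $k\equiv3\bmod6$. By \eqref{eq:residue}, $\sum_hh!\,\pi^{-h}\kappa_h(3)k^{-h-1}=0$ for infinitely many $k$, so every $\kappa_h(3)$ vanishes. Since $\kappa_h(5)=(-1)^h\kappa_h(1)$, equation \eqref{eq:periodic} becomes \eqref{eq:nair}.
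\end{proof}

For instance, \eqref{eq:kappa} gives $\kappa_{3,1}=1/\sqrt3$, $\kappa_{3,2}=3/2$ and $\kappa_{3,3}=3\sqrt3/2$. Thus
\[
\m(Q_3)=\frac5{4\sqrt3\,\pi}L(\chi_{-3},2)+\frac{91}{36\pi^2}\zeta(3)+\frac{153\sqrt3}{16\pi^3}L(\chi_{-3},4),
\]
in agreement with \cite[Table 1]{Nair}.

\section{Recurrences for the moments}\label{sec:recurrences}

This section draws on several existing ideas. The algebraic Mellin transform is that of Loeser and Sabbah \cite{LS}. The invariant of Section \ref{sec:w} is a version of van Hoeij's valuation growth \cite{vH}, and its relation to the behaviour of differential equations at $0$ and $\infty$ is developed by Herrad\'on Cueto \cite{HC}. The strategy is suggested by Katz's use of Jordan blocks of local monodromy to control multiplicative convolution over finite fields \cite[Chapter 16]{Katz}. We prove the statements that we need.

\subsection{Densities and difference modules}\label{sec:density}
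Let $f\in\C(z)$ have non-constant modulus on $\T$. The rational function $u(z)=f(z)\ol{f(1/\ol z)}$ equals $|f|^2$ on $\T$. Write the distribution of $u$ on $\T$ as $\rho_f(t)\dd t/t$.

Remove from $(0,\infty)$ the critical values of $u$ and the values $u(0)$, $u(\infty)$. On each remaining interval the roots $z_l(t)$ of $u(z)=t$ are analytic, distinct and non-zero. They are permuted by $z\mapsto1/\ol z$, so each of them stays on $\T$ or stays off $\T$. Therefore
\begin{equation}\label{eq:density}
\rho_f=\frac1{2\pi i}\sum_l\epsilon_l\,\frac{\theta z_l}{z_l},
\end{equation}
where $\epsilon_l$ is the sign of $\mathrm d\arg z_l/\mathrm dt$ if $z_l\in\T$, and $\epsilon_l=0$ otherwise. In particular $\rho_f$ is piecewise algebraic.

Let $\mathcal A$ be the ring of meromorphic functions on $\C$ which, in each vertical strip, have finitely many poles and grow at most polynomially. It is an algebra over $K=\C(s)$. Near $0$ and $\infty$ the density $\rho_f$ is a convergent Puiseux series. Integrating term by term shows that
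\[
M_f(s)=\E|f|^{2s}=\int_0^\infty t^s\rho_f(t)\frac{\dd t}t
\]
converges near the imaginary axis and continues to an element of $\mathcal A$.

Given $f_1,\dots,f_n$ of non-constant modulus, write the distribution of $\prod_j|f_j(z_j)|^2$ as $\rho(t)\dd t/t$. Its Mellin transform is $M=\prod_jM_{f_j}\in\mathcal A$. Differentiating \eqref{eq:jensen} gives
\[
\Big(c\frac{\mathrm d}{\mathrm dc}\Big)^2\Phi(c)=2\rho(c^{-2}).
\]
Thus \emph{$\Phi$ is piecewise Liouvillian if and only if $\rho$ is.} By \eqref{eq:density}, this always holds for $n=1$.

Let $\D=\C[t,t^{-1}][\theta]$, and put $s=-\theta$, so that $ts=(s+1)t$. This ring acts on distributions on $(0,\infty)$. It also acts on $\mathcal A$, with $t$ acting as the shift $s\mapsto s+1$. Let $\mathcal E$ be the span of the functions $t^b\log^jt$. For $F\in\mathcal A$, the integral $\frac1{2\pi i}\int F(s)t^{-s}\dd s$ along a vertical line without poles defines a distribution. By the residue theorem, its class modulo $\mathcal E$ does not depend on the line, and so the class depends $\D$-linearly on $F$. Each element of $\mathcal E$ is killed by a non-zero polynomial in $\theta$. By injectivity of the Fourier transform, the class therefore vanishes only for $F=0$. Taking $F=M$, we get
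\begin{equation}\label{eq:mellin}
\D M\cong\D\rho/(\D\rho\cap\mathcal E).
\end{equation}

A \emph{difference module} is a finite-dimensional $K$-vector space with an additive bijection $t$ such that $t(g(s)v)=g(s+1)\,tv$. For $F\in\mathcal A$, let $\gen F$ be the $K$-span of the functions $F(s+k)$, $k\in\Z$.

Some non-zero operator in $\D$ kills all the algebraic pieces of $\rho_f$. It maps $\rho_f$ to a distribution with finite support, which is killed by a polynomial in $t$. Hence $M_f$ satisfies a linear recurrence, and $\gen{M_f}$ is a difference module. So is $\gen M$, as a subquotient of $\bigotimes_j\gen{M_{f_j}}$. By \eqref{eq:mellin}, a non-zero operator kills $\rho$. Consequently $\rho$ is analytic outside a finite set, and $\D\rho$ has finite length, like every proper quotient of $\D$.

For a $\D$-module $\N$ we put
\[
\N(s)=K\otimes_{\C[s]}\N,\qquad \N(t)=\C(t)\otimes_{\C[t,t^{-1}]}\N.
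\]
Both localizations are exact. For a simple module $\N$ we will use the following facts.
\begin{enumerate}[label=(\Roman*)]
\item Each localization is either zero, or simple and contains $\N$, because the torsion of $\N$ is a submodule. In the second case every non-zero $\D$-submodule of the localization meets $\N$, and so contains it. In particular, a non-zero $\N(s)$ determines $\N$.
\item If $\N(t)=0$, then $t$ has an eigenvector, and $\N\cong\D/\D(t-b)$ with $b\in\C^\times$. Then $\N(s)$ is the one-dimensional module $K_b$ defined by $te=be$.
\item If $\N(s)=0$, then $\N$ is generated by an eigenvector of $\theta$, which spans $\N(t)$.
\item The module $\N(s)\otimes K_b$ is the localization of the pull-back of $\N$ under $t\mapsto bt$.
\end{enumerate}
By \eqref{eq:mellin}, $\gen M\cong(\D\rho)(s)$. So the composition factors of $\gen M$ are the non-zero modules $\N(s)$, where $\N$ runs over the composition factors of $\D\rho$. Finally, restriction to the finitely many intervals $I$ on which $\rho$ is analytic gives an embedding
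\begin{equation}\label{eq:restrict}
(\D\rho)(t)\hookrightarrow\bigoplus_I\C(t)[\theta]\,\rho|_I,
\end{equation}
which is surjective onto each summand.

\subsection{The invariant $w_a$}\label{sec:w}
For $a\in\C$, let $\cO_a\subset K$ be the ring of functions regular at $a$. Let $V$ be a difference module with basis $\mathbf e$, and write $t\mathbf e=P(s)\mathbf e$. Then $t^{k+1}\mathbf e=P(s+k)\,t^k\mathbf e$, and $P(s+k)$ is invertible over $\cO_a$ when $|k|$ is large. Hence the $\cO_a$-span of $t^k\mathbf e$ is a fixed lattice $\Lambda_a^+$ for $k\gg0$, and a fixed lattice $\Lambda_a^-$ for $k\ll0$.

Every $v\in V$ satisfies $t^kv\in\Lambda_a^\pm$ for $\pm k\gg0$. It follows that the lattices do not depend on $\mathbf e$, and that they are compatible with morphisms and tensor products. Also $t\Lambda_{a+1}^\pm=\Lambda_a^\pm$. For $V\ne0$ we define
\[
w_a(V)=\min\{w\in\Z:(s-a)^w\Lambda_a^-\subseteq\Lambda_a^+\},
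\]
which depends only on $a$ modulo $\Z$. If $F\in\mathcal A$ is non-zero and $\gen F$ has finite dimension, we set
\[
w_a(F)=\max\{w_a(S):S\text{ is a composition factor of }\gen F\}.
\]
Let $\mathcal P$ be the field of formal Puiseux series. We regard $\ol{\C(t)}$ as a subfield of $\mathcal P$.

\begin{prop}\label{prop:bounds}
Let $\N$ be a simple $\D$-module with $V=\N(s)\ne0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\N\subset\mathcal P$ and $t^{-a}$ occurs in some element of $\N$, then $w_a(V)\ge1$.
\item If $\N(t)\otimes\ol{\C(t)}$ is zero or a direct sum of one-dimensional modules, then $w_a(V)\le1$ for all $a$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose the basis $\mathbf e$ inside $\N$. We first show that
\begin{equation}\label{eq:inside}
\N\subseteq\Lambda_a^++\Lambda_a^-\qquad\text{for all }a.
\end{equation}
The intersection of the right sides over all $a$ is a $\D$-submodule of $V$, so by (I) it suffices to show that it is non-zero. Let $\Sigma$ be the finite set of poles of $P$ and $P^{-1}$. We have $\mathbf e\subset\Lambda_a^+$ unless $a+k\in\Sigma$ for some integer $k\ge0$, and $\mathbf e\subset\Lambda_a^-$ unless $a+k\in\Sigma$ for some integer $k<0$. Only finitely many $a$ are exceptional on both sides. Hence a non-zero polynomial multiple of $\mathbf e$ lies in the intersection, which proves \eqref{eq:inside}.

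(i) Let $\mu(v)$ be the coefficient of $t^{-a}$ in $v\in\N$. Since $\mu(sv)=a\mu(v)$, the functional $\mu$ extends to $\cO_a\N$ by $\mu(gv)=g(a)\mu(v)$. It kills $t^k\mathbf e$ for $k\gg0$, and hence it kills $\Lambda_a^+$. As $\mu\ne0$, \eqref{eq:inside} shows that $\Lambda_a^-\not\subseteq\Lambda_a^+$.

(ii) Suppose that $w_a(V)\ge2$. The lattice $\Lambda_a^-$ is spanned by elements of $\N$. So there are $v_0\in\N$ and a $K$-linear form $\ell$ on $V$ such that $\ell(\Lambda_a^+)\subseteq\cO_a$, while $\ell(v_0)$ has a pole of order at least $2$ at $a$. For $v\in\N$ define the formal series
\[
\phi(v)=\sum_{k\in\Z}\Res_{s=a}\Big(\ell(t^kv)\,x^{-s-k}\Big).
\]
The terms with $k\gg0$ vanish, and the orders of the poles are bounded by \eqref{eq:inside}. Thus $\phi(v)\in x^{-a}\C((x))[\log x]$. From $t^ks=(s+k)t^k$ we get
\[
\phi(tv)=x\,\phi(v),\qquad\phi(\theta v)=x\frac{\mathrm d}{\mathrm dx}\phi(v).
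\]
Identifying $x$ with $t$, we may extend $\phi$ to a morphism of differential modules
\[
\N(t)\otimes\ol{\C(t)}\longrightarrow t^{-a}\mathcal P[\log t].
\]
By hypothesis its image is spanned by solutions of equations $\theta y=gy$ with $g\in\mathcal P$. Let $y=t^{-a}\sum_{j\le r}y_j\log^jt$ be such a solution, with $y_r\ne0$. If $r\ge1$, the two highest coefficients give $\theta(y_{r-1}/y_r)=-r$, which is impossible in $\mathcal P$. So the image contains no logarithms. But the term $k=0$ of $\phi(v_0)$ contains one, a contradiction.
\end{proof}

\begin{cor}\label{cor:bound}
If $\Phi$ is piecewise Liouvillian, then $w_a(M)\le1$ for all $a\in\C$.
\end{cor}

\begin{proof}
Let $\N$ be a composition factor of $\D\rho$ with $\N(s)\neq0$. By \eqref{eq:restrict}, $\N(t)$ is zero or a simple subquotient of some $\C(t)[\theta]\,\rho|_I$. The function $\rho|_I$ has a Liouvillian germ, so Propositions \ref{prop:kolchin} and \ref{prop:bounds}(ii) apply.
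\end{proof}

\subsection{The invariant of a product}
The module $\gen{F_1\cdots F_n}$ can be much smaller than $\bigotimes_j\gen{F_j}$. We must show that it keeps a composition factor with the largest possible $w_a$. For this we express $w_a$ through a formal curve in a Galois group, in the manner of the invariant valuations of Luna and Vust \cite{LV}. We use three standard results.
\begin{enumerate}[label=(\alph*)]
\item Let $\mathcal T$ be the category generated by finitely many difference modules under direct sums, tensor products, duals and subquotients. There is a tensor equivalence $\eta$ from $\mathcal T$ to the category of representations of a linear algebraic group $G$ over $\C$ \cite[Section 1.4]{PS97}.
\item We have $G=U\rtimes L$, where $U$ is the unipotent radical and $L$ is reductive \cite{Mos}.
\item Consider an exact faithful $\C$-linear tensor functor from the representations of a linear algebraic group to the finitely generated projective modules over a $\C$-algebra $R_0$. Its tensor isomorphisms with the functor $X\mapsto X\otimes R_0$ form a torsor under the group \cite[Theorem 3.2]{DM}. This torsor is smooth. It therefore has a point if $R_0$ is an algebraically closed field or, by Hensel's lemma, if $R_0=\C[[\xi]]$.
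\end{enumerate}

\begin{prop}\label{prop:product}
Let $F_1,\dots,F_n\in\mathcal A$ be non-zero, with each $\gen{F_j}$ of finite dimension. Then
\[
w_a(F_1\cdots F_n)=w_a(F_1)+\dots+w_a(F_n)
\]
in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F_1=\dots=F_n$;
\item every composition factor $S$ of every $\gen{F_j}$ either has dimension $1$, or has dimension $2$ and satisfies $S\not\cong S\otimes K_{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply (a) and (b) to the modules $\gen{F_j}$. The semisimple objects of $\mathcal T$ correspond to the representations of $G/U\cong L$. Put $\xi=s-a$. On the semisimple objects, the two functors $V\mapsto\Lambda_a^\pm\otimes_{\cO_a}\C[[\xi]]$ are faithful tensor functors. They are exact because all exact sequences split. By (c) there are tensor isomorphisms
\[
\iota^\pm:\eta(V)\otimes\C[[\xi]]\longrightarrow\Lambda_a^\pm\otimes_{\cO_a}\C[[\xi]].
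\]
Both targets become $V\otimes_K\C((\xi))$ when $\xi$ is inverted. So $\gamma=(\iota^+)^{-1}\iota^-$ is an element of $L(\C((\xi)))$. After changing $\iota^-$ by an element of $L(\C)$, we may assume that $\gamma$ lies in the identity component $L^0$.

For a vector $x$ in a representation $X$ of $G^0$, put $p(x)=-\mathrm{ord}_\xi(\gamma x)$. Let $p(X)$ be the maximum of $p$ on $X$, or equivalently on any spanning set. By construction, $w_a(S)=p(\eta(S))$ for simple $S$. Every filtration of $X$ by subrepresentations splits under $L^0$, so $p(X)$ is the maximum of $p$ on the successive quotients. In particular,
\[
w_a(F)=p\big(\eta\gen F\big)\qquad\text{whenever }0\ne\gen F\in\mathcal T.
\]

Let $A\subset\mathcal A$ be the $K$-algebra generated by the $\gen{F_j}$. It is an increasing union of objects of $\mathcal T$, so $\eta(A)$ is a $\C$-algebra on which $G$ acts. Applying (c) to the functor $V\mapsto V\otimes_K\ol K$, we obtain an isomorphism of algebras
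\[
R:=\eta(A)\otimes_\C\ol K\cong A\otimes_K\ol K,
\]
compatible with subobjects. The field $K$ is algebraically closed in the field of meromorphic functions on $\C$, so $R$ is an integral domain. Let $G$ act on $R$ through $\eta(A)$, and from now on treat $\xi$ as an indeterminate over $R$. Then $x\mapsto\gamma x$ is an injective ring homomorphism $R\to R((\xi))$, and so
\begin{equation}\label{eq:additive}
p(xx')=p(x)+p(x')\qquad(x,x'\in R\setminus\{0\}).
\end{equation}

Write a non-zero $F\in A$ as $\sum_ix_i\otimes k_i$ in $R$, with the $k_i\in\ol K$ linearly independent over $\C$. A subobject $V\subset A$ contains $F$ exactly when $\eta(V)$ contains every $x_i$. Hence $\eta\gen F$ is spanned by the vectors $gx_i$ with $g\in G(\C)$. Since $p(gF)=\max_ip(gx_i)$, we find that
\begin{equation}\label{eq:max}
w_a(F)=\max_{g\in G(\C)}p(gF).
\end{equation}
Case (i) follows from \eqref{eq:additive} and \eqref{eq:max}.

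For case (ii) we need one $g$ at which the maximum is attained for all the $F_j$. For each $j$, the elements attaining it form a Zariski open set. Since $G^0$ is irreducible, it suffices to show that each of these sets meets $G^0$.

We claim that each $\eta(S)$ is isotypic under $G^0$. If not, it is a sum of two distinct characters of $G^0$, whose lines are interchanged by $G$. Then $S\cong S\otimes S'$, where $S'$ is a non-trivial one-dimensional module with trivial square. If $S'$ is given by $te=r(s)e$, then $r(s)^2=v(s+1)/v(s)$ for some $v\in K^\times$. The order of $v$ has constant parity on each coset of $\Z$, so it is even everywhere. Thus $v=v_1^2$ and $r=\pm v_1(s+1)/v_1(s)$. This forces $S'\cong K_{-1}$, contrary to the hypothesis, and proves the claim.

Now take $F=F_j$ and $X=\eta\gen F$, and let $X^0$ be the span of the $gx_i$ with $g\in G^0$. As $X$ is a sum of translates of $X^0$, every $G^0$-composition factor of $X$ is conjugate under $G$ to one of $X^0$. By the claim, these factors are isomorphic to their conjugates. So $X$ and $X^0$ have the same $G^0$-composition factors up to multiplicity, and $p(X^0)=p(X)$. The maximum in \eqref{eq:max} is therefore attained on $G^0$.
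\end{proof}

\section{Classifying the families}\label{sec:classify}

\subsection{A repeated rational function}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Suppose that \eqref{eq:special} holds. For $k\ge1$ we have $\E\,B^k=B(0)^k=0$, so $B$ preserves the Haar measure of $\T$. Then \eqref{eq:jensen} gives \eqref{eq:reduce}, and $\Phi$ is piecewise Liouvillian by Theorem \ref{thm:formula}.

Conversely, let $\Phi$ be piecewise Liouvillian. If $|f|$ is constant on $\T$, then \eqref{eq:special} holds with $\omega=1$, so assume that it is not. Corollary \ref{cor:bound} and Proposition \ref{prop:product}(i) give $n\,w_a(M_f)\le1$. Since $n\ge2$ and $w_a(M_f)$ is an integer,
\begin{equation}\label{eq:nonpositive}
w_a(M_f)\le0\qquad\text{for all }a\in\C.
\end{equation}

We first show that on each interval $I$ of \eqref{eq:density}, the density $\rho_f$ is a rational function of some $t^{1/m}$. The module $\C(t)[\theta]\,\rho_f|_I$ consists of algebraic functions. Its Galois group is finite, so it is a sum of simple submodules $W$. Each $W$ is isomorphic to $\N(t)$ for a composition factor $\N$ of $\D\rho_f$, and so $\N$ embeds in $\mathcal P$. If $\N(s)$ were non-zero, Proposition \ref{prop:bounds}(i) would contradict \eqref{eq:nonpositive}. By (III), $W$ is thus spanned by an algebraic eigenfunction of $\theta$, that is, by a rational power of $t$. Hence $\rho_f|_I\in\C(t^{1/m})$ for some $m$.

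Next we recover $f$ from its density. Write $u=g^k$ with $g\in\C(z)$ and $k$ maximal. After multiplying $g$ by a $k^{\text{th}}$ root of unity, we may assume that $g$ is positive on some arc of $\T$. Then $g(z)=\ol{g(1/\ol z)}$ identically, so $g$ maps $\T$ to the circle $\R\cup\{\infty\}$. Let $\delta$ be the topological degree of this map. Put $d=\deg g$ and $b=g(0)$, so that $g(\infty)=\ol b$.

We may suppose that $k\mid m$. The roots of $u(z)=t$ fall into $k$ classes of $d$ roots each, given by $g(z)=\zeta t^{1/k}$ with $\zeta^k=1$. Since $g$ is not a proper power, the curve $g(z)=\zeta v^{m/k}$ is irreducible. Each class is therefore a single Galois orbit over $\C(t^{1/m})$. The sum of the signs $\epsilon_l$ over the class of $\zeta$ is $0$ if $\zeta\notin\R$, because no such root lies on $\T$. It is $\zeta\delta$ if $\zeta=\pm1$, by the definition of the degree.

The Galois group commutes with $\theta$ and fixes $\rho_f|_I$. Averaging \eqref{eq:density} over it gives
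\begin{equation}\label{eq:average}
\rho_f=\frac\delta d\cdot\frac1{2\pi i}\sum_{\zeta=\pm1,\ \zeta^k=1}\zeta\;\theta\log\Pi(\zeta t^{1/k}),
\end{equation}
where $\Pi(x)$ is the product of the roots of $g(z)=x$. This formula holds on every interval $I$.

As $\rho_f$ is not identically zero, $\delta\ne0$ and $\Pi$ is not constant. So $g$ takes negative values on $\T$, and $k$ is even. By Vieta's formula, $\Pi$ is a quotient of two polynomials of degree at most one, with zero $g(0)$ and pole $g(\infty)$. Thus $b\notin\R\cup\{\infty\}$, the function $\Pi(x)$ is a constant multiple of $(x-b)/(x-\ol b)$, and
\[
\frac1{2\pi i}\dd\log\Pi(x)=\frac{\im b}{\pi|x-b|^2}\dd x\qquad(x\in\R).
\]
This form has total integral $\pm1$. Integrating \eqref{eq:average} against $\mathrm dt/t$ therefore gives $|\delta|=d$.

It follows that all $d$ preimages of a generic real number lie on $\T$. Since $g$ is an open map, it takes no value in $\R\cup\{\infty\}$ on the open unit disc. Replacing $g$ by $-g$ if necessary, we may assume that it maps the disc into the upper half-plane. Then $B=(b-g)/(g-\ol b)$ is a finite Blaschke product with $B(0)=0$, and
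\[
g=\ol b\;\frac{B+b/\ol b}{B+1}.
\]
As $|f|=|g|^{k/2}$ on $\T$, this proves \eqref{eq:special} with $r=k/2$, $C=|b|^r$ and $\omega=b/\ol b$.
\end{proof}

\subsection{Products of M\"obius transformations}
Let $f$ be a M\"obius transformation with zero $\alpha$ and pole $\beta$, of non-constant modulus on $\T$. We first find the composition factors of $\gen{M_f}$.

The function $u$ has degree $2$ and maps $\T$ onto an interval $[t_1,t_2]\subseteq[0,\infty]$, whose endpoints are its two critical values. Here $t_1=0$ exactly when $\alpha\in\T$, and $t_2=\infty$ exactly when $\beta\in\T$. Put $\Delta=(t-t_1)(1-t/t_2)$. The density vanishes outside $[t_1,t_2]$. Inside this interval, \eqref{eq:density} reads
\[
\rho_f=\frac1{2\pi i}\,\theta\log\frac{z_1(t)}{z_2(t)}\in\C(t)\sqrt\Delta.
\]
Thus $(\D\rho_f)(t)\cong\C(t)\sqrt\Delta$, and $\D\rho_f$ has exactly one composition factor $\N$ with $\N(t)\ne0$. By (I), $\N\subseteq\D e$ for every non-zero $e\in\C(t)\sqrt\Delta$. By (II), the composition factors of $\gen{M_f}$ other than $\N(s)$ have the form $K_b$, and $w_0(K_b)=0$. By (III), $\N(s)\ne0$ whenever $\sqrt\Delta$ has a branch point in $\C^\times$.

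Let $H$ be the one-dimensional module defined by $te=\frac s{s+1/2}\,e$. It has $\Lambda_0^+=s\Lambda_0^-$, so $w_0(H^k\otimes K_b)=k$ for all $k\in\Z$. There are four cases.

\begin{enumerate}[label=(\arabic*)]
\item $\alpha,\beta\in\T$. Then $\Delta=t$ and $\N(s)=0$, so only factors $K_b$ occur.

\item $\alpha\notin\T$, $\beta\in\T$. The function $e=\sqrt{t-t_1}$ satisfies $(s+\frac32)\,te=t_1s\,e$, so $\N(s)\cong H\otimes K_{t_1}$. If $\alpha\in\{0,\infty\}$, then $\gen{M_f}$ is one-dimensional by \eqref{eq:beta}, and there is no other factor.

\item $\alpha\in\T$, $\beta\notin\T$. The function $e=\sqrt{1-t_2/t}$ satisfies $(s+1)\,te=t_2(s-\frac12)e$, so $\N(s)\cong H^{-1}\otimes K_{t_2}$. If $\beta\in\{0,\infty\}$, there is no other factor, again by \eqref{eq:beta}. Otherwise $u(0)$ lies in $\C^\times$. It is not a critical value, since the only preimage of $t_2$ lies on $\T$. Exactly one of $z_1,z_2$ vanishes at $t=u(0)$, so the continuation of $\rho_f$ has a pole there, whereas all elements of $\D e$ are regular there. Hence $\D\rho_f$ is not simple, and some factor $K_b$ does occur.

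\item $\alpha,\beta\notin\T$. The operator $2\Delta\theta-t\Delta'$ kills $\sqrt\Delta$ and has degree $2$ in $t$, so $\dim\N(s)\le2$. The elements of $\N$ are Laurent series in $t$, so Proposition \ref{prop:bounds} gives $w_0(\N(s))=1$. Since $t_1,t_2>0$, the modules $\C(t)\sqrt{\Delta(t)}$ and $\C(t)\sqrt{\Delta(-t)}$ are not isomorphic. By (I) and (IV), $\N(s)\not\cong\N(s)\otimes K_{-1}$.
\end{enumerate}
In all four cases $w_0(M_f)=\nu(\alpha,\beta)$, and the hypothesis of Proposition \ref{prop:product}(ii) holds.

\begin{proof}[Proof of Theorem \ref{thm:mobius}]
Put $\nu_j=\nu(\alpha_j,\beta_j)$ and $\nu_j'=\nu(\beta_j,\alpha_j)$. If $\Phi$ is piecewise Liouvillian, Proposition \ref{prop:product}(ii) and Corollary \ref{cor:bound} give $\sum_j\nu_j=w_0(M)\le1$. Replacing each $f_j$ by $1/f_j$ replaces $\rho(t)$ by $\rho(1/t)$, so $\sum_j\nu_j'\le1$ as well.

Conversely, assume both inequalities. In cases (1)--(3), every composition factor of $\gen{M_{f_j}}$ has the form
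\[
H^k\otimes K_b\qquad\text{with }-\nu_j'\le k\le\nu_j,
\]
and in particular $\nu_j+\nu_j'\ge0$. In case (4) we have $\nu_j=\nu_j'=1$, so this case occurs at most once. Recall that $\gen M$ is a subquotient of $\bigotimes_j\gen{M_{f_j}}$. If case (4) does not occur, its composition factors therefore have the form $H^k\otimes K_b$ with $|k|\le1$. If case (4) occurs, the sums of $\nu_j$ and of $\nu_j'$ over the other indices are at most $0$, so the total exponent of $H$ is $0$. The factors then have the form $K_b$ or $\N(s)\otimes K_b$, with $\N$ as in case (4).

By (II), (IV) and the list above, each of these factors is $\N'(s)$ for a simple $\N'$ with $\dim\N'(t)\le1$. By (I) and (III), every composition factor $\N'$ of $\D\rho$ then satisfies $\dim\N'(t)\le1$. So on each interval of analyticity, the minimal operator of $\rho$ is a product of first-order operators over $\C(t)$. Such an equation is solved by quadratures, and $\Phi$ is piecewise Liouvillian.

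For the last assertion, discard the constant factors, which are those with $\omega_j=1$. For the others, $\alpha_j=-\omega_j$ and $\beta_j=-1$. Thus $\nu_j'\le0$, while $\nu_j$ is $0$ for $\omega_j\in\T$ and $1$ otherwise.
\end{proof}

\section{Conclusion}
The families of Lal\'in and Nair are the cases $\lambda_j=1/2$ and $\lambda_j=1/3$ of one formula, whose coefficients are elementary symmetric polynomials in an arithmetic progression. Up to constants, powers and the substitutions of \cite{LN}, that formula accounts for every family $y+cf(z_1)\cdots f(z_n)$ with $n\ge2$ whose Mahler measure can be expressed by quadratures in $c$.

Two questions remain open. First, Theorems \ref{thm:class} and \ref{thm:mobius} concern the measure as a function of $c$, and they do not exclude polylogarithmic values at isolated $c$. Excluding these would be a problem in transcendence theory. Second, we have not classified products of unequal factors of higher degree. Corollary \ref{cor:bound} gives a necessary condition in that generality. However, $w_a$ can be negative, as it is for $f=1+z$, so different factors can compensate for one another. It would be interesting to describe all such compensations.

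\end{document}
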